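\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\Abs}[1]{\Vert#1\Vert}
\newcommand{\mult}[1]{[\![#1]\!]}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\mfa}{{\mathfrak a}}
\newcommand{\mfm}{{\mathfrak m}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\dzs}{\partial_z^\sigma}
\newcommand{\ns}{\nabla^\sigma}
\newcommand{\nsp}{\nabla^{\sigma\perp}}
\newcommand{\uV}{\underline{V}}
\newcommand{\uw}{\underline{w}}
\newcommand{\uU}{\underline{U}}
\newcommand{\ovV}{\overline{V}}
\newcommand{\smu}{\sqrt{\mu}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
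\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Rotating water waves]{Large time existence and quasi-geostrophic limit for the rotating water waves equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the three-dimensional free surface Euler equations with a Coriolis force. Let $\eps$, $\mu$ and $f$ measure the amplitude, the shallowness and the rotation. We prove that solutions exist and remain bounded over times of order $1/\max(\eps,f\mu)$, whereas the known time scale is $1/\max(\eps,f)$, and that these bounds cannot last longer when $f\mu\gg\eps$. As an application, we justify the quasi-geostrophic equation directly from the free surface Euler equations. This is done for data containing gravity waves of order one when $\mu=O(\eps)$, and for nearly geostrophic data uniformly in $\mu\in(0,1]$, on arbitrarily long intervals of the slow time.
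\end{abstract}

\maketitle

\section{Introduction}

\subsection{General setting}

We consider a layer of homogeneous ideal fluid of depth $H_0$ over a flat bottom, subject to gravity $g$ and to a Coriolis force with constant parameter $f_0$. For motions of horizontal scale $L$ and surface amplitude $a$, three dimensionless numbers come into play,
$$
\eps=\frac{a}{H_0},\qquad \mu=\frac{H_0^2}{L^2},\qquad f=\frac{f_0L}{\sqrt{gH_0}};
$$
the Rossby number is $\eps/f$. With $c_0=\sqrt{gH_0}$, we measure time in units of $L/c_0$, and the horizontal and vertical velocities $V$ and $w$ in units of $\eps c_0$ and $\eps\smu c_0$. The dimensionless pressure is written $\eps q-z$. In the domain $\{(X,z)\in\R^2\times\R,\ -1<z<\eps\zeta(t,X)\}$, the Euler equations read
\begin{equation}\label{Euler}
DV+fV^\perp+\nabla q=0,\qquad \mu Dw+\dz q=0,\qquad \nabla\cdot V+\dz w=0,
\end{equation}
with $D=\dt+\eps V\cdot\nabla+\eps w\dz$, and the boundary conditions are
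\begin{equation}\label{BC}
\dt\zeta+\eps V\cdot\nabla\zeta=w\ \mbox{ and }\ q=\zeta\ \mbox{ at }z=\eps\zeta,\qquad w=0\ \mbox{ at }z=-1.
\end{equation}

Large scale oceanic flows correspond to $f=1$ and $\eps\ll1$. They are expected to be close to geostrophic balance, $\zeta\approx\eta$ and $V\approx\nabla^\perp\eta$, where $\eta$ evolves in the slow time $\tau=\eps t$ according to the quasi-geostrophic equation
\begin{equation}\label{QG}
(\pa_\tau+\nabla^\perp\eta\cdot\nabla)(\Delta\eta-\eta)=0.
\end{equation}
If the data are not balanced, gravity waves are emitted and the balanced part is selected by the initial potential vorticity. This picture goes back to Rossby \cite{Rossby} and Charney \cite{Charney}; see \cite{Pedlosky}. It has been proved starting from simplified models, such as the rotating shallow water equations \cite{EM} or the Boussinesq equations between rigid plates \cite{BB}. There is also an extensive theory of fast rotation in fixed domains \cite{BMN,CDGG}. We are not aware of any derivation of \eqref{QG} from \eqref{Euler}--\eqref{BC}.

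The obstruction is the existence time. A rotating flow cannot remain irrotational, so that one needs a theory of water waves with vorticity which is uniform in $\eps$ and $\mu$. For $f=0$, Castro and Lannes \cite{CL} built such a theory. They treat the vorticity as an unknown of its own, scaled so that $\dz V=O(\smu)$, recover the velocity from a div-curl problem, and obtain bounds over times of order $1/\eps$. (Other large time results for gravity waves can be found in \cite{Fradin,FM,GP}.) Melinand \cite{M1} added the Coriolis force to this framework and obtained the time scale $1/\max(\eps,f)$. For $f=1$ this amounts to a bounded number of wave periods, during which the solution of \eqref{QG} does not move. For the same reason, the long wave analysis of \cite{M2} with $\eps\sim\mu$ and $f\sim\smu$ stops at times of order $\mu^{-1/2}$. The Coriolis force does no work, but it acts on the vorticity through a linear nonlocal term of size $f$, and this term is not skew-symmetric in Sobolev spaces because of the boundaries. We therefore have two aims:
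\begin{enumerate}
\item Find the time scale on which the bounds of \cite{CL} persist under rotation.
\item Reach the time scale $1/\eps$ for $f=1$, and justify \eqref{QG}.
\end{enumerate}

The answer to the first question is $1/\max(\eps,f\mu)$ (Theorem \ref{thmmain}). The term $f\mu$ cannot be removed, because of a resonance at the bottom (Proposition \ref{propsharp}). Concerning the second one, we justify \eqref{QG} in two situations. If the data are at distance $\delta\geq\eps$ from a geostrophic state, with $\delta\ll\min(1,\sqrt{\eps/\mu})$, then the solution stays at distance $O(\delta)$ from the quasi-geostrophic flow on $[0,T/\eps]$, for any $T$ (Theorem \ref{thmbal}); for $\delta=\eps$, no relation between $\eps$ and $\mu$ is needed. If $\mu=O(\eps)$, no balance is required, and the geostrophic part of the solution follows \eqref{QG} with an error $O(\eps)$ (Theorem \ref{thmadj}). The case of unbalanced data of order one with $\mu\gg\eps$ is left open.

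From \cite{CL} we borrow the choice and the scaling of the unknowns, and the conservation law satisfied by the normal vorticity at the surface. The energy estimate for the velocity uses Alinhac's good unknown \cite{Alinhac} as in \cite{MR,CL}; see also \cite{Fradin}. We add three ingredients. First, the enstrophy produced by rotation is a surface integral which, owing to this conservation law, is a time derivative up to terms of size $\eps$. Second, after two vertical differentiations the nonlocal term is of size $f\mu$, and mixed derivatives can be recovered by interpolation. Third, near a geostrophic flow the vertical velocity is small, which allows us to weight the vertical derivatives and to tolerate their growth.

\medbreak

Section \ref{sect2} presents the equations for the vorticity and the decomposition of the solution around a columnar flow. The velocity and the pressure are estimated in Section \ref{sect3}. The energy estimates, the existence theorem and its optimality are the object of Section \ref{sect4}, and Section \ref{sect5} is devoted to the quasi-geostrophic limit.

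\subsection{Notations}

- $N\geq6$ is a fixed integer, and we always assume $0<\mu\leq1$ and $0\leq f\leq1$.\\
- $\nabla$ is the horizontal gradient, $V^\perp=(-V_2,V_1)$, $\nabla^\perp=(-\pa_2,\pa_1)$ and $\nabla^\mu=(\smu\nabla,\dz)$. Multi-indices $\alpha,\beta$ are horizontal. We write $U=(V,w)$; repeated indices are summed over $1,2,z$, or over $1,2$ for horizontal fields.\\
- $\cS=\R^2\times(-1,0)$. The traces of $g$ at $z=0$ and $z=-1$ are $\underline g$ and $g_b$, and $\overline g=\int_{-1}^0g\,dz$. We set $h=1+\eps\zeta$ and $\bn=(-\eps\nabla\zeta,1)$.\\
- Single bars denote norms on $\R^2$, double bars norms on $\cS$, and $\langle\cdot,\cdot\rangle$ is the duality on $\R^2$. We write $H^{k,0}=L^2_zH^k_X$ and, for $0<\nu\leq1$,
$$
\Abs{g}_{H^k_\nu}=\sum_{l=0}^k\Abs{(\nu\dz)^lg}_{H^{k-l,0}},\qquad
\mult{a}=\sum_{l=0}^{N-1}\sup_z\abs{(\nu\dz)^la(\cdot,z)}_{H^{N-1-l}}.
$$
- $[\pa^\alpha,a,g]=\pa^\alpha(ag)-g\,\pa^\alpha a-a\,\pa^\alpha g$.\\
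- $C_N$ denotes constants depending only on $N$.

\section{A formulation around columnar flows}\label{sect2}

\subsection{The straightened equations}

We map $\cS$ onto the fluid domain by $(X,z)\mapsto(X,z+\sigma)$, with $\sigma=\eps(1+z)\zeta$, and from now on $V,w,q$ are regarded as functions on $\cS$. The derivatives in \eqref{Euler} are replaced by the commuting operators
$$
\dzs=h^{-1}\dz,\qquad \pa_i^\sigma=\pa_i-(\pa_i\sigma)\dzs\quad(i=t,1,2),
$$
(the second formula also holds for $i=z$), and
$$
D=\dt+\eps V\cdot\nabla+W\dz,\qquad W=h^{-1}(\eps w-\dt\sigma-\eps V\cdot\nabla\sigma).
$$
By \eqref{BC}, $W$ vanishes on $\pa\cS$; on functions defined at the surface, $D$ therefore acts as $\dt+\eps\uV\cdot\nabla$. The transport and Green formulas become
\begin{equation}\label{Green}
\frac{d}{dt}\int_\cS hg=\int_\cS hDg,\qquad
\int_\cS h\,\pa_i^\sigma(gA_i)=\int_{\R^2}\underline g\,\underline A\cdot\bn\quad\mbox{if }(A_z)_b=0.
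\end{equation}
Taking the divergence of \eqref{Euler}, we find that the pressure solves
\begin{equation}\label{press}
Lq=\mu H,\qquad \underline q=\zeta,\qquad(\dz q)_b=0,
\end{equation}
with $L=\mu\ns\cdot\ns+(\dzs)^2$ and $H=f\nsp\cdot V-\eps\,\pa_i^\sigma U_j\,\pa_j^\sigma U_i$. The Rayleigh--Taylor coefficient is $\mfa=1-\eps\underline{\dzs q}$.

We call $(\zeta^0,U^0)\in H^N(\R^2)\times H^N(\cS)^3$ \emph{admissible} if $\pa_i^\sigma U^0_i=0$ and $w^0_b=0$. We shall use the following local result, proved in \cite{CL} for $f=0$ and in \cite{M1} with rotation.

\begin{proposition}[\cite{CL,M1}]\label{proploc}
Fix $\eps,\mu\in(0,1]$ and $f\in[0,1]$. Admissible data for which $h$ and $\mfa$ have positive lower bounds generate a unique solution of \eqref{Euler}--\eqref{BC}, bounded in $H^N(\R^2)\times H^N(\cS)^3$, on a time interval whose length depends only on the parameters, on the norm of the data and on these lower bounds.
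\end{proposition}

In these references the result is stated in terms of an energy involving $\zeta$, the vorticity and a surface potential. For fixed $\eps$ and $\mu$, the div-curl estimates of \cite[\S3]{CL} show that a bound on this energy is equivalent to a bound on $(\zeta,U)$ in $H^N\times H^N$.

\subsection{The equations for the vorticity}

The scaled vorticity of \cite{CL} is $(s^\perp,r)$, and its normal component at the surface is $\varrho$, where
$$
s=\frac{\dzs V-\mu\ns w}{\smu},\qquad r=\nsp\cdot V,\qquad
\varrho=\nabla^\perp\cdot U_\parallel,\quad U_\parallel=\uV+\eps\mu\uw\nabla\zeta.
$$

\begin{lemma}\label{lemvort}
Solutions of \eqref{Euler}--\eqref{BC} satisfy
\begin{align}
\label{eqs}
Ds+fs^\perp+(f+\eps r)\smu\,\nsp w+\eps\big(s\cdot\ns V-(\ns\cdot V)s\big)&=0,\\
\label{eqr}
Dr-(f+\eps r)\dzs w+\eps\smu\,\nsp w\cdot s&=0,\\
\label{eqrho}
\dt\varrho+\nabla\cdot\big((f+\eps\varrho)\uV\big)&=0.
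\end{align}
\end{lemma}

\begin{proof}
Apply $\dzs$ to the first equation of \eqref{Euler} and subtract the horizontal gradient of the second one. Substituting $\dzs V=\smu s+\mu\ns w$ and using $\pa_j^\sigma w\,(\pa_j^\sigma V-\ns V_j)=r\nsp w$, we get \eqref{eqs}. Applying $\nsp\cdot$ to the first equation gives \eqref{eqr}.

At the surface, $\ns q=\nabla\zeta-\eps\nabla\zeta\,\dzs q=\nabla\zeta+\eps\mu\nabla\zeta\,D\uw$, and $D\nabla\zeta=\nabla\uw-\eps\pa_j\zeta\nabla\uV_j$. Hence
$$
DU_\parallel+\eps U_{\parallel j}\nabla\uV_j+f\uV^\perp=\nabla\Big(\frac{\eps}{2}\abs{\uV}^2+\frac{\eps\mu}{2}\uw^2-\zeta\Big).
$$
Since $\uV\cdot\nabla U_\parallel+U_{\parallel j}\nabla\uV_j=\nabla(\uV\cdot U_\parallel)+\varrho\uV^\perp$, the field $\dt U_\parallel+(f+\eps\varrho)\uV^\perp$ is a gradient, and \eqref{eqrho} follows.
\end{proof}

\begin{remark}
When $\eps=0$, one has $\frac12\frac{d}{dt}\int_\cS(\abs s^2+r^2)=f\langle\uw,\varrho\rangle$, and
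$$
\frac12\int_\cS(\abs s^2+r^2)-f\langle\zeta,\varrho\rangle-\frac{f^2}{2}\abs{\uV}_2^2
$$
is conserved. Proposition \ref{propens} is the nonlinear version of this identity.
\end{remark}

\subsection{The deviation from a columnar flow}

All our results follow from a single estimate on the distance to a reference flow, which will be either the rest state or a quasi-geostrophic flow.

\begin{defi}\label{defcol}
Given functions $(\zeta^a,V^a)$ of $(t,X)$, let
$$
\rho_1=\dt\zeta^a+\nabla\cdot((1+\eps\zeta^a)V^a),\qquad
\rho_2=\dt V^a+\eps V^a\cdot\nabla V^a+f(V^a)^\perp+\nabla\zeta^a.
$$
For $K\geq1$, we say that $(\zeta^a,V^a)$ is a \emph{$K$-columnar flow} if, at all times considered,
$$
\abs{(\zeta^a,V^a)}_{H^{N+2}}+\frac1\eps\abs{(\dt\zeta^a,\dt V^a,\nabla\cdot V^a)}_{H^{N+2}}
+\frac1{\eps^2}\abs{(\dt\nabla\cdot V^a,\rho_1,\rho_2)}_{H^{N+2}}\leq K.
$$
\end{defi}

To such a flow we associate
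$$
w^a=-h(1+z)\nabla\cdot V^a,\qquad s^a=-\smu\ns w^a=\smu\,h(1+z)\nabla\nabla\cdot V^a,\qquad r^a=\nabla^\perp\cdot V^a.
$$
Here $h(1+z)$ is the height above the bottom, so that $\dzs w^a=-\nabla\cdot V^a$ and $D(h(1+z))=\eps w$. For $\delta>0$, we define the primed unknowns by
$$
(\zeta,V,w,q,s,r,\varrho)=(\zeta^a,V^a,w^a,\zeta^a,s^a,r^a,r^a)+\delta\,(\zeta',V',w',q',s',r',\varrho').
$$
Then $U'=(V',w')$ is divergence free, $w'_b=0$, $\underline{q'}=\zeta'$, and $s'$, $r'$ are given in terms of $U'$ by the same formulas as $s$, $r$ in terms of $U$. We set
$$
\cN_0=\abs{\zeta'}_{H^N}+\Abs{V'}_{H^{N,0}}+\smu\Abs{w'}_{H^{N,0}},\qquad \cN=\cN_0+\Abs{s'}_{H^{N-1}_\nu}.
$$
{\it From here to the end of \S\ref{sectfull}, we consider a solution and a $K$-columnar flow on an interval $[0,t_1]$, and we assume that}
\begin{equation}\label{hyp}
\eps\leq\delta\leq\nu\leq1,\qquad \delta\cN\leq K\nu\ \mbox{ on }[0,t_1],\qquad\eps\leq\eps_0(K),
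\end{equation}
with $\eps_0(K)$ small enough. The constants implicit in $\lesssim$ depend only on $K$ and $N$. We write $O_E(\eps)$ for a function whose norm in $E$ is $\lesssim\eps(1+\cN)$, and $A\approx B$ for real numbers such that $\abs{A-B}\lesssim\eps(1+\cN)^2$. Note that $\abs\zeta_{H^N}\lesssim1$, so that $\mult{\nabla\sigma}+\mult{h-1}+\mult{h^{-1}-1}\lesssim\eps$.

\section{Estimates on the velocity and the pressure}\label{sect3}

\subsection{Product estimates}

The constants in the following lemma depend only on $N$.

\begin{lemma}\label{lemprod}
Let $k\leq N-1$, $0<\abs\alpha\leq N$, and let ${\mathcal D}=\pa^\beta(\nu\dz)^l$ with $\abs\beta+l\leq N-1$. Then
\begin{gather}
\label{p1}
\Abs{ag}_{H^k_\nu}\lesssim\mult a\Abs g_{H^k_\nu},\qquad \mult{ab}\lesssim\mult a\mult b,\qquad
\mult a\lesssim\Abs{(a,\dz a)}_{H^{N-1}_\nu},\\
\label{p2}
\Abs{[{\mathcal D},a]g}_2\lesssim\mult a\Abs g_{H^{N-2}_\nu},\qquad
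\Abs{[\pa^\alpha,a,g]}_2\lesssim\mult a\Abs g_{H^{N-1,0}},\\
\label{p3}
\Abs{g_1g_2}_{H^{N-1}_\nu}\lesssim\nu^{-\frac12}\Abs{g_1}_{H^{N-1}_\nu}\Abs{g_2}_{H^{N-1}_\nu},\qquad
\sup_z\abs g_{H^{N-2}}\lesssim\nu^{-\frac12}\Abs g_{H^{N-1}_\nu},\\
\label{p4}
\Abs g_{H^{N-1}_\nu}\lesssim\Abs g_{H^{N-1,0}}+\Abs{(\nu\dz)^{N-1}g}_2.
\end{gather}
The first estimate also holds if the number of vertical derivatives in the norms of $g$ and $ag$ is restricted, in particular in $H^{k,0}$. Moreover, for all $m\in\R$,
\begin{equation}\label{trace}
\abs{\underline g}_{H^{m-1/2}}\lesssim\Abs g_{H^{m,0}}+\Abs{\dz g}_{H^{m-1,0}},
\end{equation}
and, for functions on $\R^2$, $\abs\beta\leq N-1$ and $\abs m\leq1/2$,
\begin{equation}\label{p5}
\abs{[\pa^\beta,v]\cdot\nabla g}_{H^m}\lesssim\abs v_{H^{N-1/2}}\abs g_{H^{N-1+m}}.
\end{equation}
\end{lemma}

\begin{proof}
We recall that multiplication maps $H^{m_1}(\R^2)\times H^{m_2}(\R^2)$ to $H^m(\R^2)$ if $m_1+m_2>0$, $m\leq\min(m_1,m_2)$ and $m<m_1+m_2-1$. Together with Leibniz's formula, this gives \eqref{p5}. Used for each $z$, with $a$ in $L^\infty_z$ and $g$ in $L^2_z$, it gives \eqref{p2} and the product estimates in \eqref{p1}. The last estimate in \eqref{p1} is the embedding $H^1_z\subset L^\infty_z$. After the dilation $z\mapsto z/\nu$, the estimates \eqref{p3} and \eqref{p4} are the usual algebra, embedding and interpolation inequalities on a strip of width $1/\nu\geq1$, whose constants do not depend on the width. Finally, \eqref{trace} is the trace lemma.
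\end{proof}

\subsection{The div-curl estimates}

\begin{proposition}\label{propdc}
One has
$$
\Abs{(V',\smu w')}_{H^N_\nu}+\frac1\smu\Abs{\dz V'}_{H^{N-1}_\nu}+\Abs{(w',\dz w')}_{H^{N-1}_\nu}\leq C_N\cN.
$$
\end{proposition}

\begin{proof}
Incompressibility and the definition of $s'$ read
\begin{equation}\label{dc}
\dz w'=-h\nabla\cdot V'+\nabla\sigma\cdot\dz V',\qquad
\dz V'=\smu\,hs'+\mu h\nabla w'-\mu\nabla\sigma\,\dz w'.
\end{equation}
Let $a_l$ be the part of $\Abs{(V',\smu w')}_{H^N_\nu}$ involving at most $l$ vertical derivatives, and $b_l$ the corresponding part of $\Abs{(\mu^{-1/2}\dz V',\dz w')}_{H^{N-1}_\nu}$. By \eqref{p1}, the last terms in \eqref{dc} can be absorbed for $\eps\leq\eps_0(K)$, and $b_l\leq C_N(a_l+\cN)$. Since $a_0\leq C_N\cN$ and $a_{l+1}\leq a_0+b_l$, we conclude by induction on $l$. The bound on $w'$ follows from the one on $\dz w'$ because $w'_b=0$.
\end{proof}

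Let us list some consequences. By \eqref{p1} and \eqref{trace},
\begin{equation}\label{c1}
\mult{V'}+\mult{w'}+\abs{\uV'}_{H^{N-1/2}}+\smu\abs{\uw'}_{H^{N-1/2}}+\Abs{r'}_{H^{N-1}_\nu}\lesssim\cN.
\end{equation}
Since $\delta\cN\lesssim\nu$ and $\eps\leq\nu$, the full solution satisfies
\begin{equation}\label{c2}
\begin{gathered}
\Abs{(V,\smu w)}_{H^N_\nu}+\mult V+\abs{\uV}_{H^{N-1/2}}\lesssim1,\\
\mult w+\abs{\dt\zeta}_{H^{N-1}}\lesssim\nu,\qquad\mult W\lesssim\eps\nu.
\end{gathered}
\end{equation}
Let $g$ be any of $\ns V$, $\dzs V$, $\dzs w$, $\smu\ns w$, $r$, $s$. Its columnar part is bounded in $\mult\cdot$, and the rest is $\lesssim\nu$ in $H^{N-1}_\nu$. By \eqref{p1} and \eqref{p3}, we therefore have
\begin{equation}\label{c3}
\Abs g_{H^{N-1}_\nu}+\sup_z\abs g_{H^{N-2}}\lesssim1,\qquad\Abs{gu}_{H^{N-1}_\nu}\lesssim\Abs u_{H^{N-1}_\nu}\quad\mbox{for all }u.
\end{equation}
The bound on $\mult w$ shows that also $\sup_z\abs{\ns w}_{H^{N-2}}\lesssim1$.

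\subsection{The pressure and its time derivative}

\begin{proposition}\label{proppress}
One has
\begin{gather}
\label{q1}
\Abs{\nabla^\mu q'}_{H^{N-1,0}}+\Abs{\dz^2q'}_{H^{N-2,0}}\lesssim\smu(1+\cN),\\
\label{q2}
\Abs{\dt w}_{H^{N-2,0}}\lesssim1,\qquad\abs{\mfa-1}_{W^{1,\infty}}+\abs{\dt\mfa}_\infty\lesssim\eps.
\end{gather}
\end{proposition}

\begin{proof}
{\bf Step 1.} An elliptic estimate. We have $hL=\nabla^\mu\cdot P\nabla^\mu$, with
$$
P=\begin{pmatrix}h\,{\rm Id}&-\smu\nabla\sigma\\-\smu\nabla\sigma^T&h^{-1}(1+\mu\abs{\nabla\sigma}^2)\end{pmatrix},\qquad\mult{P-{\rm Id}}\lesssim\eps.
$$
We claim that if $\nabla^\mu\cdot P\nabla^\mu u=\smu g$ and $(\dz u)_b=0$, then for $1\leq k\leq N-1$,
\begin{equation}\label{ell}
\Abs{\nabla^\mu u}_{H^{k,0}}+\Abs{\dz^2u}_{H^{k-1,0}}\lesssim\smu\big(\abs{\underline u}_{H^{k+1}}+\Abs g_{H^{k,0}}\big).
\end{equation}
Indeed, $p=u-\underline u$ vanishes at the surface. Testing the equation against $(1-\Delta)^kp$, and using \eqref{p1} and Poincar\'e's inequality in $z$, we get
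$$
\Abs{\nabla^\mu p}_{H^{k,0}}\lesssim\eps\Abs{\nabla^\mu p}_{H^{k,0}}+\smu\big(\abs{\nabla\underline u}_{H^k}+\Abs g_{H^{k,0}}\big).
$$
This bounds $\nabla^\mu u$, and $\dz^2u$ is then read from the equation.

\noindent
{\bf Step 2.} Proof of \eqref{q1}. By \eqref{press}, $Lq'=\mu H'$, with
$$
H'=fr'+\frac{fr^a-\Delta\zeta^a}{\delta}-\frac\eps\delta\big(\ns V:(\ns V)^T+2\dzs V\cdot\ns w+(\dzs w)^2\big).
$$
Definition \ref{defcol} gives $\abs{fr^a-\Delta\zeta^a}_{H^{N-1}}\lesssim\eps\leq\delta$. With \eqref{c1} and \eqref{c3}, we obtain $\smu\Abs{H'}_{H^{N-1,0}}\lesssim1+\cN$, and we apply \eqref{ell}. It follows that the left-hand side of \eqref{q1}, with $q$ instead of $q'$, is $\lesssim\smu$. By \eqref{trace}, $\abs{\mfa-1}_{H^{N-3/2}}\lesssim\eps$.

\noindent
{\bf Step 3.} Time derivatives. We write $\dt V=-\eps V\cdot\nabla V-W\dz V-fV^\perp-\ns q$. The first two terms are $\lesssim\eps$ in $H^{N-1}_\nu$, so that their vertical derivatives are $\lesssim\eps/\nu\leq1$ in $H^{N-2,0}$. With Step 2, this gives
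$$
\Abs{\dt V}_{H^{N-1,0}}+\Abs{\dz\dt V}_{H^{N-2,0}}\lesssim1.
$$
Differentiating $\dz w=-h\nabla\cdot V+\nabla\sigma\cdot\dz V$ in time, we bound $\dz\dt w$, and hence $\dt w$, in $H^{N-2,0}$. Thus all the $\dt\pa_i^\sigma U_j$ are bounded in $H^{N-3,0}$. Since all the $\pa_i^\sigma U_j$ are bounded in $L^\infty_zH^{N-2}$, we get $\Abs{\dt(hH)}_{H^{N-3,0}}\lesssim1$. Now
$$
\nabla^\mu\cdot P\nabla^\mu\dt q=\mu\,\dt(hH)-\nabla^\mu\cdot\big((\dt P)\nabla^\mu q\big),
$$
and the last term is $\lesssim\smu$ in $H^{N-3,0}$ by Step 2 and the bound on $\dt\zeta$. By \eqref{ell} with $k=N-3$ and \eqref{trace}, $\underline{\dz\dt q}$ is bounded in $H^{N-7/2}\subset L^\infty$. The estimate on $\dt\mfa$ follows.
\end{proof}

\subsection{The equations for the deviation}

\begin{proposition}\label{propdev}
In $\cS$, one has
\begin{align}
\label{d1}
DV'+fV'^\perp+\ns q'&=O_{H^N_\nu}(\eps),&\smu Dw'+\frac1\smu\dzs q'&=O_{H^N_\nu}(\eps),\\
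\label{d2}
Ds'+fs'^\perp+f\smu\nabla^\perp w'&=O_{H^{N-1}_\nu}(\eps),&Dr'-f\dz w'&=O_{H^{N-1}_\nu}(\eps).
\end{align}
At the surface, one has
\begin{gather}
\label{d3}
D\zeta'-\uw'=-\eps\uV'\cdot\nabla\zeta^a-\eps\zeta'\nabla\cdot V^a-\rho_1/\delta=O_{H^{N-1/2}}(\eps),\\
\label{d4}
D\uV'+f\uV'^\perp+\nabla\zeta'=O_{H^{N-3/2}}(\eps),\qquad D\varrho'+f\nabla\cdot\uV'=O_{H^{N-3/2}}(\eps),\\
\label{d5}
\abs{\varrho'-\nabla^\perp\cdot\uV'}_{H^{N-3/2}}\lesssim\eps\smu(1+\cN).
\end{gather}
\end{proposition}

\begin{proof}
We use repeatedly that $\eps^2/\delta\leq\eps$.\\
- {\it Momentum.} The right-hand sides in \eqref{d1} are
$$
-\eps V'\cdot\nabla V^a-\frac{\rho_2}{\delta}\quad\mbox{ and }\quad
-\frac\smu\delta Dw^a=\frac\smu\delta\big[h(1+z)(\dt+\eps V\cdot\nabla)+\eps w\big]\nabla\cdot V^a,
$$
and they are controlled by Proposition \ref{propdc} and \eqref{c2}.\\
- {\it Vorticity.} Since $(s^a)^\perp+\smu\nsp w^a=0$, equation \eqref{eqs} gives
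$$
Ds'+fs'^\perp+f\smu\nsp w'=-\frac1\delta Ds^a-\frac\eps\delta\big(r\smu\nsp w+s\cdot\ns V-(\ns\cdot V)s\big).
$$
One has $\Abs{Ds^a}_{H^{N-1}_\nu}\lesssim\eps^2$, by the same computation as for $Dw^a$. Moreover $s/\delta$ and $\smu\ns w/\delta$ are $\lesssim1+\cN$ in $H^{N-1}_\nu$, so that the right-hand side is $O_{H^{N-1}_\nu}(\eps)$ by \eqref{c3}. Subtracting from \eqref{eqr} the identity
\begin{equation}\label{ra}
\dt r^a+\nabla\cdot\big((f+\eps r^a)V^a\big)=\nabla^\perp\cdot\rho_2,
\end{equation}
we find
$$
Dr'-f\dzs w'=-\eps V'\cdot\nabla r^a+\eps r\dzs w'-\eps r'\nabla\cdot V^a-\frac\eps\delta\smu\nsp w\cdot s-\frac1\delta\nabla^\perp\cdot\rho_2,
$$
which is estimated in the same way. Replacing $\ns w'$ and $\dzs w'$ by $\nabla w'$ and $\dz w'$ costs $O_{H^{N-1}_\nu}(\eps)$, by the bound on $\dz w'$.\\
- {\it Surface.} The identity in \eqref{d3} is the kinematic condition, with $\uw^a=-h\nabla\cdot V^a$; its right-hand side is bounded by \eqref{c1}. The first part of \eqref{d4} is the trace of the equation for $V'$: indeed $\underline{\ns q'}=\nabla\zeta'-\eps\nabla\zeta\,\underline{\dzs q'}$, and $\abs{\underline{\dzs q'}}_{H^{N-3/2}}\lesssim1+\cN$ by \eqref{q1}. Next,
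$$
\varrho'-\nabla^\perp\cdot\uV'=\eps\mu\nabla^\perp(\uw'+\uw^a/\delta)\cdot\nabla\zeta,
$$
so that \eqref{d5} follows from \eqref{c1}. In particular $\abs{\varrho'}_{H^{N-3/2}}\lesssim1+\cN$. Finally, \eqref{eqrho} and \eqref{ra} give
$$
D\varrho'+f\nabla\cdot\uV'=-\eps\varrho'\nabla\cdot\uV-\eps\nabla\cdot(r^a\uV')-\nabla^\perp\cdot\rho_2/\delta,
$$
and this is $O_{H^{N-3/2}}(\eps)$.
\end{proof}

\section{Large time existence}\label{sect4}

The energy identities below are computed as if the solution had one more derivative. They hold in integrated form for the solutions of Proposition \ref{proploc}, by the usual regularization argument. For the vorticity in $\cS$, one uses the $L^2$ identity for a transport equation with a Lipschitz field tangent to the boundary. For the other quantities one mollifies in $X$; Friedrichs' lemma applies because the vertical derivatives of the good unknowns belong to $L^2_zH^{-1}_X$. As usual, the continuity of the energies and weak continuity imply that the solution is continuous in time in $H^N\times H^N$.

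\subsection{A priori estimates for the vorticity}

If ${\mathcal D}$ is as in Lemma \ref{lemprod}, then \eqref{p2} and \eqref{c2} give
\begin{equation}\label{commD}
\Abs{[{\mathcal D},D]g}_2\lesssim\eps\Abs{\nabla g}_{H^{N-2}_\nu}+\eps\nu\Abs{\dz g}_{H^{N-2}_\nu}\lesssim\eps\Abs g_{H^{N-1}_\nu}.
\end{equation}
This is where the smallness of the vertical velocity compensates for the weight $\nu$. We start with the horizontal derivatives.

\begin{proposition}\label{propens}
For $\abs\beta\leq N-1$, let
$$
F_\beta=\frac12\int_\cS h\big(\abs{\pa^\beta s'}^2+\abs{\pa^\beta r'}^2\big)-f\langle\pa^\beta\zeta',\pa^\beta\varrho'\rangle-\frac{f^2}2\abs{\pa^\beta\uV'}_2^2.
$$
Then $\frac{d}{dt}F_\beta\approx0$.
\end{proposition}

\begin{proof}
- {\it The interior term.} By \eqref{Green}, \eqref{d2} and \eqref{commD}, and since $s'^\perp$ does not contribute,
$$
\frac12\frac d{dt}\int_\cS h\big(\abs{\pa^\beta s'}^2+\abs{\pa^\beta r'}^2\big)\approx
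f\int_\cS\big(-\smu\nabla^\perp\pa^\beta w'\cdot\pa^\beta s'+\dz\pa^\beta w'\,\pa^\beta r'\big).
$$
By Proposition \ref{propdc}, $s'$ and $r'$ differ from $\mu^{-1/2}(\dz V'-\mu\nabla w')$ and $\nabla^\perp\cdot V'$ by $O_{H^{N-1,0}}(\eps)$. After this substitution and an integration by parts in $X$, the last integral becomes
$$
\int_\cS\dz\big(\pa^\beta w'\,\nabla^\perp\cdot\pa^\beta V'\big)=\langle\pa^\beta\uw',\nabla^\perp\cdot\pa^\beta\uV'\rangle\approx\langle\pa^\beta\uw',\pa^\beta\varrho'\rangle.
$$
In the last step, the factor $\mu^{-1/2}$ in the bound \eqref{c1} on $\abs{\pa^\beta\uw'}_{H^{1/2}}$ is compensated by the factor $\smu$ in \eqref{d5}.\\
- {\it The first surface term.} By \eqref{d3}, \eqref{d4} and \eqref{p5},
$$
D\pa^\beta\zeta'=\pa^\beta\uw'+O_{H^{1/2}}(\eps),\qquad D\pa^\beta\varrho'=-f\nabla\cdot\pa^\beta\uV'+O_{H^{-1/2}}(\eps).
$$
We use $\frac d{dt}\langle a,b\rangle=\langle Da,b\rangle+\langle a,Db\rangle+\eps\langle a\nabla\cdot\uV,b\rangle$. Since $\abs{\pa^\beta\zeta'}_{H^{1/2}}$ and $\abs{\pa^\beta\varrho'}_{H^{-1/2}}$ are $\lesssim1+\cN$, we get
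$$
\frac d{dt}\langle\pa^\beta\zeta',\pa^\beta\varrho'\rangle\approx\langle\pa^\beta\uw',\pa^\beta\varrho'\rangle-f\langle\pa^\beta\zeta',\nabla\cdot\pa^\beta\uV'\rangle.
$$
- {\it The second surface term.} Similarly, $D\pa^\beta\uV'+f\pa^\beta\uV'^\perp+\nabla\pa^\beta\zeta'=O_{H^{-1/2}}(\eps)$ and $\abs{\pa^\beta\uV'}_{H^{1/2}}\lesssim\cN$, so that
$$
\frac12\frac d{dt}\abs{\pa^\beta\uV'}_2^2\approx\langle\pa^\beta\zeta',\nabla\cdot\pa^\beta\uV'\rangle.
$$
The three contributions cancel in $\frac d{dt}F_\beta$.
\end{proof}

Owing to \eqref{p4}, it remains only to control the purely vertical derivative of highest order.

\begin{proposition}\label{propvert}
The quantity $G=\frac12\int_\cS h\abs{(\nu\dz)^{N-1}s'}^2$ satisfies
$$
\frac{dG}{dt}\lesssim(\eps+f\mu\nu^2)(1+\cN)^2.
$$
\end{proposition}

\begin{proof}
By \eqref{d2} and \eqref{commD}, it is enough to bound $f\smu(\nu\dz)^{N-1}\nabla^\perp w'$ in $L^2$. From \eqref{dc}, $\dz w'=-\nabla\cdot V'+O_{H^{N-1}_\nu}(\eps)$, and therefore
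$$
(\nu\dz)^{N-1}\nabla^\perp w'=-\nu^2(\nu\dz)^{N-3}\nabla^\perp\nabla\cdot\dz V'+O_{L^2}(\eps).
$$
The first term on the right involves $N-1$ derivatives of $\dz V'$. By Proposition \ref{propdc}, its norm is $\lesssim\nu^2\smu\,\cN$.
\end{proof}

\subsection{Quasilinearization}

For $0<\abs\alpha\leq N$, we define the good unknowns
$$
g_{(\alpha)}=\pa^\alpha g-\eps\delta(1+z)\pa^\alpha\zeta'\,\dzs g,
$$
and we put $\mfa_\alpha=\mfa$. For $\alpha=0$, we put $g_{(0)}=g$ and $\mfa_0=1$. Since $\delta\abs{\zeta'}_{H^N}\lesssim\nu$,
\begin{equation}\label{good}
\Abs{g_{(\alpha)}-\pa^\alpha g}_2\lesssim\eps\nu\Abs{\dz g}_{H^{2,0}}\lesssim\eps\Abs g_{H^N_\nu}.
\end{equation}

\begin{proposition}\label{propql}
For $\abs\alpha\leq N$, one has
\begin{gather*}
DV'_{(\alpha)}+fV'^\perp_{(\alpha)}+\ns q'_{(\alpha)}=O_{L^2}(\eps),\qquad
\smu Dw'_{(\alpha)}+\frac1\smu\dzs q'_{(\alpha)}=O_{L^2}(\eps),\\
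\pa_i^\sigma U'_{i(\alpha)}=O_{L^2}(\eps),\qquad
D\pa^\alpha\zeta'-\underline{U'_{(\alpha)}}\cdot\bn=O_{L^2}(\eps),
\end{gather*}
together with $\underline{q'_{(\alpha)}}=\mfa_\alpha\pa^\alpha\zeta'$ and $(w'_{(\alpha)})_b=0$.
\end{proposition}

\begin{proof}
The case $\alpha=0$ is contained in Proposition \ref{propdev}, so let $\alpha\neq0$. The two boundary identities follow from $\eps\delta\,\dzs q'=\eps\dzs q$ and from the definition.\\
{\bf Step 1.} Commutation formulas. Apply $\pa^\alpha$ to $\dz g=h\dzs g$ and to $\pa_i^\sigma g=\pa_ig-\pa_i\sigma\dzs g$. For $i=t,1,2,z$, this gives $(\pa_i^\sigma g)_{(\alpha)}=\pa_i^\sigma g_{(\alpha)}+C_ig$, where, with $\sigma^a=\eps(1+z)\zeta^a$,
$$
C_ig=-[\pa^\alpha,\pa_i\sigma,\dzs g]+\frac{\pa_i\sigma}h[\pa^\alpha,\dz\sigma,\dzs g]-(\pa_i^\sigma\pa^\alpha\sigma^a)\dzs g.
$$
By \eqref{p2} and \eqref{c2}, $\Abs{C_ig}_2\lesssim\eps\Abs{\dz g}_{H^{N-1,0}}$. This proves the estimate on the divergence. By \eqref{q1}, it also shows that $\mu^{-1/2}C_iq'=O_{L^2}(\eps)$.

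\noindent
{\bf Step 2.} The momentum equations. Let $g=V'$ or $g=\smu w'$. Since $D=\dt^\sigma+\eps U_i\pa_i^\sigma$,
$$
(Dg)_{(\alpha)}-Dg_{(\alpha)}=C_tg+\eps U_iC_ig+\eps[\pa^\alpha,U_i,\pa_i^\sigma g]+\eps V_{(\alpha)}\cdot\ns g+\eps w_{(\alpha)}\dzs g.
$$
The first three terms are $O_{L^2}(\eps)$ by Step 1, \eqref{p2} and $\mult U\lesssim1$. So is the fourth one, because $\Abs{V_{(\alpha)}}_2\lesssim1$ and $\Abs{\ns g}_\infty\lesssim(1+\eps\nu^{-1/2})\cN\lesssim\cN$. For the last one, \eqref{good}, \eqref{p3} and Proposition \ref{propdc} give
$$
\Abs{w_{(\alpha)}}_2\lesssim\nu\mu^{-1/2},\qquad\Abs{\dzs g}_\infty\lesssim\nu^{-1/2}\smu\,\cN,
$$
so that it is $O_{L^2}(\eps)$ as well. It remains to apply $(\cdot)_{(\alpha)}$ to \eqref{d1} and to use \eqref{good} for the right-hand sides.

\noindent
{\bf Step 3.} The kinematic equation. We apply $\pa^\alpha$ to \eqref{d3}. The symmetric commutators contain at most $N-1$ derivatives of $\uV$, $\uV'$ and $\nabla\zeta'$, and are $O_{L^2}(\eps)$. The terms containing $\pa^\alpha\uV'$ add up to $\eps\pa^\alpha\uV'\cdot\nabla(\zeta^a+\delta\zeta')$. Hence $D\pa^\alpha\zeta'-\pa^\alpha\uU'\cdot\bn=O_{L^2}(\eps)$. Incompressibility gives $\underline{\dzs U'}\cdot\bn=-\nabla\cdot\uV'$, so that
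$$
\big(\pa^\alpha\uU'-\underline{U'_{(\alpha)}}\big)\cdot\bn=-\eps\delta\,\pa^\alpha\zeta'\,\nabla\cdot\uV'=O_{L^2}(\eps).\qedhere
$$
\end{proof}

\subsection{A priori estimates on the full system}\label{sectfull}

\begin{proposition}\label{propmain}
Under the assumption \eqref{hyp}, one has $h\geq1/2$, $\mfa\geq1/2$ and
$$
\forall t\in[0,t_1],\qquad1+\cN(t)\leq C_N\big(1+\cN(0)\big)\exp\big(C(\eps+f\mu\nu^2)t\big),
$$
where $C$ depends only on $K$ and $N$, and $C_N$ does not depend on $K$.
\end{proposition}

\begin{proof}
The lower bounds follow from $\abs\zeta_{H^N}\lesssim1$ and \eqref{q2}.\\
{\bf Step 1.} The horizontal energy. For $\abs\alpha\leq N$, let
$$
E_\alpha=\frac12\int_\cS h\big(\abs{V'_{(\alpha)}}^2+\mu\abs{w'_{(\alpha)}}^2\big)+\frac12\int_{\R^2}\mfa_\alpha\abs{\pa^\alpha\zeta'}^2.
$$
We differentiate the first integral with \eqref{Green} and Proposition \ref{propql}. The Coriolis term drops out. The product of $q'_{(\alpha)}$ with the divergence is negligible, since $\Abs{q'_{(\alpha)}}_2\lesssim1+\cN$ by \eqref{q1}. The derivative is therefore $\approx-\langle\mfa_\alpha\pa^\alpha\zeta',\underline{U'_{(\alpha)}}\cdot\bn\rangle$. The derivative of the second integral is
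$$
\langle\mfa_\alpha\pa^\alpha\zeta',D\pa^\alpha\zeta'\rangle+\frac12\int_{\R^2}\big(\dt\mfa_\alpha+\eps\nabla\cdot(\mfa_\alpha\uV)\big)\abs{\pa^\alpha\zeta'}^2
\approx\langle\mfa_\alpha\pa^\alpha\zeta',\underline{U'_{(\alpha)}}\cdot\bn\rangle,
$$
by \eqref{q2}. Thus $\frac d{dt}E_\alpha\approx0$.

\noindent
{\bf Step 2.} Coercivity. For $A\geq1$, let
$$
\cE=1+A\sum_{\abs\alpha\leq N}E_\alpha+\sum_{\abs\beta\leq N-1}F_\beta+G.
$$
By \eqref{good} and \eqref{q2}, $\sum E_\alpha$ is comparable to $\cN_0^2$, with constants depending only on $N$, up to a term $\approx0$. Proposition \ref{propdc} gives
$$
\abs{\uV'}^2_{H^{N-1}}\leq C_N\Abs{V'}_{H^{N-1,0}}\Abs{(V',\dz V')}_{H^{N-1,0}}\leq C_N\cN_0\cN.
$$
By \eqref{d5}, $\abs{\langle\pa^\beta\zeta',\pa^\beta\varrho'\rangle}$ is bounded by $C_N\abs{\zeta'}_{H^N}\abs{\uV'}_{H^{N-1}}\leq C_N\cN_0\cN$, up to a term $\approx0$. The interior parts of the $F_\beta$ and $G$ control $\Abs{s'}^2_{H^{N-1}_\nu}$, by \eqref{p4}. Since $\cN=\cN_0+\Abs{s'}_{H^{N-1}_\nu}$, Young's inequality allows us to fix $A$ depending only on $N$ so that, for $\eps\leq\eps_0(K)$,
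$$
C_N^{-1}(1+\cN)^2\leq\cE\leq C_N(1+\cN)^2.
$$
{\bf Step 3.} Conclusion. By Step 1 and Propositions \ref{propens} and \ref{propvert}, we have $\frac d{dt}\cE\lesssim(\eps+f\mu\nu^2)\cE$, and we apply Gronwall's lemma.
\end{proof}

\subsection{Main result}

When the columnar flow is zero and $\delta=\nu=1$, the quantity $\cN$ is
$$
\mfm=\abs\zeta_{H^N}+\Abs V_{H^{N,0}}+\smu\Abs w_{H^{N,0}}+\Abs s_{H^{N-1}_1},
$$
where $H^{N-1}_1=H^{N-1}(\cS)$. The velocity and the vorticity are scaled here as in \cite{CL,M1}.

\begin{thm}\label{thmmain}
Let $N\geq6$ and $M\geq1$. There exist $\eps_0,T,C>0$, depending only on $N$ and $M$, with the following property. For all $\eps\in(0,\eps_0]$, $\mu\in(0,1]$, $f\in[0,1]$ and all admissible data with $\mfm(0)\leq M$, the solution of \eqref{Euler}--\eqref{BC} exists and satisfies $\mfm(t)\leq C$ for
$$
0\leq t\leq\frac T{\max(\eps,f\mu)}.
$$
\end{thm}

\begin{proof}
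We take $(\zeta^a,V^a)=0$, $\delta=\nu=1$ and $K=2C_N(1+M)$, with $C_N\geq1$ as in Proposition \ref{propmain}. For $\eps\leq\eps_0(K)$ the data satisfy $h,\mfa\geq1/2$, so that Proposition \ref{proploc} applies. Choose $T$ with $e^{2CT}\leq3/2$, where $C$ is the constant of Proposition \ref{propmain}. As long as $\mfm\leq K$ and $t\leq T/\max(\eps,f\mu)$, this proposition gives $\mfm\leq3K/4$ and $h,\mfa\geq1/2$. By Proposition \ref{propdc}, $(\zeta,U)$ is then bounded in $H^N\times H^N$ for fixed $\mu$. The solution can therefore be continued, and the result follows by continuity.
\end{proof}

\begin{remark}
If $\mu=O(\eps)$, which includes the Boussinesq regime, we obtain for all $f\in[0,1]$ the same time scale $1/\eps$ as without rotation.
\end{remark}

\subsection{Optimality of the time scale}

We now show that the bound of Theorem \ref{thmmain} does break down at times of order $1/(f\mu)$. The result concerns the size of the solution; we do not claim that a singularity appears.

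\begin{proposition}\label{propsharp}
Let $M\geq1$. There exist $\eps_0,C>0$ such that the following holds for $\eps\leq\eps_0$ and $f\mu\geq C\eps$. If a solution satisfies $\abs{\Delta s_b(0)}_2\geq1/M$ and $\mfm\leq M$ on $[0,t_1]$, then $t_1\leq C/(f\mu)$.
\end{proposition}

The data $\zeta^0=0$, $V^0=\smu(1+z)\nabla^\perp\varphi$, $w^0=0$, with $\varphi\neq0$ smooth and compactly supported, satisfy the assumption at $t=0$ for all large $M$, uniformly in $\mu$.

\begin{proof}
The estimates of Section \ref{sect3} apply with $\delta=\nu=1$, $K=M$ and the zero columnar flow; the constants below depend on $M$ and $N$. By \eqref{d2} and \eqref{c2},
$$
\dt s+fs^\perp+f\smu\nabla^\perp w=O(\eps)\quad\mbox{ in }H^{N-2}(\cS).
$$
Let $\gamma=s_b$, $\gamma_2=(\dz^2s)_b$ and $JV=V^\perp$. Since $w_b=0$, the relations \eqref{dc} give $(\dz^2w)_b=-\smu\nabla\cdot\gamma+O(\eps)$ in $H^1$. Taking traces at the bottom, we get
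$$
\dt\gamma+fJ\gamma=O(\eps)\ \mbox{ in }H^2,\qquad\dt\gamma_2+fJ\gamma_2=f\mu J\nabla\nabla^T\gamma+O(\eps)\ \mbox{ in }L^2.
$$
With $R(t)=e^{ftJ}$, it follows that $R\gamma=\gamma(0)+O(\eps t)$ and
$$
\dt(R\gamma_2)=f\mu\,JR\nabla\nabla^TR^{-1}\gamma(0)+O(\eps+f\mu\eps t).
$$
The matrix $R\nabla\nabla^TR^{-1}$ is the sum of $\frac12\Delta\,{\rm Id}$ and of a part which oscillates at frequency $2f$ with zero mean. Consequently,
$$
R(t)\gamma_2(t)-\gamma_2(0)=\tfrac12f\mu t\,J\Delta\gamma(0)+O(\mu+\eps t+f\mu\eps t^2)\quad\mbox{ in }L^2.
$$
The left-hand side is bounded, so that $f\mu t\leq C_1(1+\eps t+f\mu\eps t^2)$ on $[0,t_1]$, for some $C_1\geq1$. For $t=\min(t_1,1/(2C_1\eps))$ this yields $f\mu t\leq4C_1$. If $f\mu\geq9C_1^2\eps$, the minimum must be $t_1$, and the result follows.
\end{proof}

\section{Justification of the quasi-geostrophic equation}\label{sect5}

We now take $f=1$. We recall that for $m\geq5$ and $\eta^0\in H^m(\R^2)$, equation \eqref{QG} has a unique global solution in $C([0,\infty);H^m)$, bounded on $[0,T]$ in terms of $T$ and $\abs{\eta^0}_{H^m}$. The proof is that of the two-dimensional Euler equations \cite{MB}: $\Delta\eta-\eta$ is transported, and its $L^2\cap L^\infty$ norm controls $\abs{\nabla^2\eta}_\infty$ up to a logarithm of a higher norm. The equation then shows that $\pa_\tau^j\eta\in C([0,\infty);H^{m-j})$ for $j=1,2$.

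\subsection{Derivation of the model}

The classical formal derivation \cite{Pedlosky} furnishes a columnar flow.

\begin{lemma}\label{lemQG}
Let $\eta$ solve \eqref{QG} with $\eta^0\in H^{N+6}$, and let $T>0$. Set $V_0=\nabla^\perp\eta$ and $V_1=(\pa_\tau V_0+V_0\cdot\nabla V_0)^\perp$. Then
$$
\zeta^a(t)=\eta(\eps t),\qquad V^a(t)=(V_0+\eps V_1)(\eps t)
$$
is a $K$-columnar flow on $[0,T/\eps]$ for all $\eps\leq1$, with $K$ depending only on $N$, $T$ and $\abs{\eta^0}_{H^{N+6}}$.
\end{lemma}

\begin{proof}
The fields $V_1$ and $\pa_\tau V_1$ are bounded in $H^{N+4}$ and $H^{N+3}$, and $\nabla\cdot V^a=\eps\nabla\cdot V_1$. It remains to check the residuals. In $\rho_2$, the terms of order $1$ and $\eps$ cancel, because $V_0^\perp=-\nabla\eta$ and $V_1^\perp=-\pa_\tau V_0-V_0\cdot\nabla V_0$. Since $\nabla\cdot(\eta V_0)=0$ and $\nabla\cdot V_1=-(\pa_\tau+V_0\cdot\nabla)\Delta\eta$, we have
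$$
\rho_1=\eps\big(\pa_\tau\eta-(\pa_\tau+V_0\cdot\nabla)\Delta\eta\big)+\eps^2\nabla\cdot(\eta V_1),
$$
and the first term vanishes by \eqref{QG}.
\end{proof}

\subsection{Nearly geostrophic data}

\begin{thm}\label{thmbal}
Let $N\geq6$, $f=1$, $T>0$, $M\geq1$, and let $\eta$ solve \eqref{QG} with $\abs{\eta^0}_{H^{N+6}}\leq M$. There exist $c,C>0$, depending only on $N$, $M$ and $T$, such that the following holds. Assume that
$$
0<\mu\leq1,\qquad0<\eps\leq\delta\leq c\min\big(1,\sqrt{\eps/\mu}\,\big),
$$
and consider admissible data such that
$$
\abs{\zeta^0-\eta^0}_{H^N}+\Abs{V^0-\nabla^\perp\eta^0}_{H^{N,0}}+\smu\Abs{w^0}_{H^{N,0}}+\Abs{s^0}_{H^{N-1}}\leq M\delta.
$$
Then the solution of \eqref{Euler}--\eqref{BC} exists on $[0,T/\eps]$ and satisfies, on this interval,
$$
\abs{\zeta(t)-\eta(\eps t)}_{H^N}+\Abs{V(t)-\nabla^\perp\eta(\eps t)}_{H^{N,0}}+\smu\Abs{w(t)}_{H^{N,0}}+\Abs{s(t)}_{H^{N-1,0}}\leq C\delta.
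$$
\end{thm}

\begin{remark}
The choice $\delta=\eps$ is allowed for all $\mu\in(0,1]$ as soon as $\eps\leq c^2$. It covers the exactly geostrophic data $(\zeta^0,V^0,w^0)=(\eta^0,\nabla^\perp\eta^0,0)$.
\end{remark}

\begin{proof}
We use the columnar flow of Lemma \ref{lemQG} and choose $\nu=\min(1,\sqrt{\eps/\mu})$, so that $\mu\nu^2\leq\eps$. As long as $\zeta$ is bounded in $H^N$, the quantities $V^a-V_0$, $w^a$ and $s^a$ are of size $\eps\leq\delta$ in the norms under consideration. Hence $\cN(0)\leq M_1$, with $M_1$ depending only on $N$, $M$ and $T$. As long as $\delta\cN\leq\nu$ and $t\leq T/\eps$, Proposition \ref{propmain} gives
$$
\cN(t)\leq M_2:=C_N(1+M_1)e^{2CT}.
$$
We choose $c\leq\min(1,\eps_0(K),1/(2M_2))$. Then $\delta\cN\leq\nu/2$, and the continuation argument of Theorem \ref{thmmain} shows that the solution exists on $[0,T/\eps]$ with $\cN\leq M_2$. This is the desired estimate.
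\end{proof}

\subsection{General data}

We finally drop the balance assumption. The solution then contains gravity waves of order one, and we compare its \emph{geostrophic part}
$$
\eta_g=(\Delta-1)^{-1}\Pi,\qquad\Pi=\nabla^\perp\cdot\ovV-\zeta,
$$
with the solution of \eqref{QG}. Once uniform bounds are available, the oscillations can be removed by a corrector, in the manner of \cite{Schochet,EM}.

\begin{thm}\label{thmadj}
Let $N\geq6$, $f=1$ and $M\geq1$. There exist $\eps_0,T,C>0$, depending only on $N$ and $M$, such that the following holds for $\eps\leq\eps_0$, $\mu\leq\min(1,M\eps)$ and all admissible data with $\mfm(0)\leq M$. Let $\eta$ solve \eqref{QG} with $\eta(0)=\eta_g(0)$. Then the solution of \eqref{Euler}--\eqref{BC} exists on $[0,T/\eps]$ and satisfies, on this interval,
\begin{gather*}
\abs{\eta_g(t)-\eta(\eps t)}_{H^2}\leq C\eps,\qquad\Abs{V-\ovV}_{H^{N-1,0}}\leq C\smu,\\
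\Big\vert\int_0^{\eps t}\big(\zeta(\tau/\eps)-\eta(\tau),\ \ovV(\tau/\eps)-\nabla^\perp\eta(\tau)\big)\,d\tau\Big\vert_2\leq C\eps.
\end{gather*}
\end{thm}

\begin{proof}
Theorem \ref{thmmain} gives existence and a bound on $\mfm$ on $[0,T/\eps]$. The estimates of Section \ref{sect3} are therefore available with $\delta=\nu=1$. In particular $\Abs{\dz V}_{H^{N-1,0}}\lesssim\smu$, which gives the bound on $V-\ovV$.

\noindent
{\bf Step 1.} The averaged equations. Let $p=q-\zeta$ and ${\mathcal R}=\overline{(V-\ovV)\otimes(V-\ovV)}$. Since $\underline p=0$ and $\dzs p=-\mu Dw$, we get from \eqref{q2} and \eqref{c2} that $\abs{\overline p}_{H^{N-2}}\lesssim\mu$. We also have $\abs{{\mathcal R}}_{H^{N-1}}\lesssim\mu$. Integrating \eqref{Euler} over the depth, we find
\begin{gather*}
\dt\zeta+\nabla\cdot(h\ovV)=0,\\
\dt\ovV+\eps\ovV\cdot\nabla\ovV+\ovV^\perp+\nabla(\zeta+\overline p)=-\frac\eps h\big(\overline p\nabla\zeta+\nabla\cdot(h{\mathcal R})\big).
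\end{gather*}
We take the curl of the second equation and subtract the first one. Since $\mu\lesssim\eps$, we obtain, in $H^{N-3}$,
\begin{equation}\label{PV}
\dt\Pi+\eps\nabla\cdot(\Pi\ovV)=O(\eps^2),\qquad\dt\ovV+\ovV^\perp+\nabla\zeta=O(\eps).
\end{equation}
{\bf Step 2.} The oscillating part. By definition, $(\Delta-1)(\zeta-\eta_g)=\Delta\zeta-\nabla^\perp\cdot\ovV$, and this equals $-\dt\nabla\cdot\ovV+O(\eps)$ by the second part of \eqref{PV}. That equation also gives $\ovV=\nabla^\perp\zeta+\dt\ovV^\perp+O(\eps)$. We set $Y_0=(1-\Delta)^{-1}\nabla\cdot\ovV$ and $Y=\ovV^\perp+\nabla^\perp Y_0$. These functions are bounded in $H^N$, and
\begin{equation}\label{osc}
\zeta-\eta_g=\dt Y_0+O(\eps),\qquad\ovV-\nabla^\perp\eta_g=\dt Y+O(\eps)\quad\mbox{ in }H^{N-3}.
\end{equation}
{\bf Step 3.} The error estimate. Let $\widetilde\Pi=\Pi+\eps\nabla\cdot(\Pi Y)$, so that $\widetilde\Pi-\Pi=O(\eps)$ in $H^{N-2}$. Since $\dt\Pi=O(\eps)$ in $H^{N-3}$, we deduce from \eqref{PV} and \eqref{osc} that
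$$
\dt\widetilde\Pi+\eps\nabla^\perp\eta_g\cdot\nabla\widetilde\Pi=O(\eps^2)\quad\mbox{ in }L^2.
$$
The function $\Pi_*(t)=(\Delta-1)\eta(\eps t)$ is bounded in $H^{N-1}$. The difference $d=\widetilde\Pi-\Pi_*$ solves
$$
\dt d+\eps\nabla^\perp\eta_g\cdot\nabla d=-\eps\nabla^\perp\big(\eta_g-\eta(\eps t)\big)\cdot\nabla\Pi_*+O(\eps^2).
$$
Since $\abs{\eta_g-\eta(\eps t)}_{H^2}\lesssim\abs d_2+\eps$, we get $\frac d{dt}\abs d_2\lesssim\eps\abs d_2+\eps^2$. As $\abs{d(0)}_2\lesssim\eps$, it follows that $\abs d_2\lesssim\eps$ on $[0,T/\eps]$, which is the first estimate of the theorem. The last one follows from it by integrating \eqref{osc} in time.
\end{proof}

\end{document}
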